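# Robust approachability and minimax regret in linear contextual bandits without a simulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear bandits in which the losses are adversarial and the action sets are drawn independently from an unknown distribution. It was an open question whether the optimal regret can be reached in polynomial time without a simulator of this distribution. We show that it can. With at most $K$ actions per round, in dimension $d$ and over $T$ rounds, our strategy has expected regret at most $24\sqrt{dT\ln K}$. This is minimax optimal up to a numerical constant for $K\leq 2^{d-1}$ and $T\geq d\log_2K$. For action sets given by a linear optimization oracle, a variant has regret $O\bigl(d\sqrt T(\ln T)^{3/4}\bigr)$. Both strategies treat the losses that the data leave undetermined as a set-valued payoff, in the manner of robust approachability.

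## 1. Introduction.

The linear bandit problem is a basic model of sequential decisions with limited feedback. For a fixed set of $K$ actions in $\mathbb R^d$ and adversarial losses, exponential weights achieve a regret of order $\sqrt{dT\ln K}$ (Bubeck et al. [2]). A regret of order $d\sqrt T$ cannot be avoided when $K$ is exponential in $d$ (Dani et al. [5]). The optimal strategies estimate the loss vector by inverting the second-moment matrix of the action played.

In this paper the action set changes at each round and is drawn from an unknown distribution. This setting covers the adversarial linear contextual bandits of Neu and Olkhovskaya [17], sleeping bandits, and combinatorial problems with random availabilities (Neu and Valko [18]). The difficulty is that the second-moment matrix now depends on the unknown distribution, so that the usual estimator cannot be formed.

Several papers have dealt with this difficulty; we quote their bounds up to factors logarithmic in $d$ and $T$. Given a simulator of the action sets, Dai et al. [4] obtain $\min\{d\sqrt T,\sqrt{dT\ln K}\}$. Without one, Liu, Wei and Zimmert [13] obtain $d^2\sqrt T$ in time polynomial in $d,K,T$, and $d\sqrt T$ in time $T^{\Omega(d)}$. Schneider and Zimmert [19] obtain $\sqrt{dT}$ when all actions are coordinate vectors. Polynomial-time $\sqrt T$ regret was recently established for the more general linear Markov decision processes (Liu, Wei and Zhou [12], Kulkarni et al. [11]), where the question was the dependence on $T$.

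The best efficient bound that we know of for our problem is $\min\{d^2\sqrt T,\sqrt{d^3T\ln K}\}$. It is due to van Erven et al. [6] and needs only a linear optimization oracle. These authors ask whether $d\sqrt T$ can be reached in polynomial time without a simulator. They add that reaching $\min\{d\sqrt T,\sqrt{dT\ln K}\}$ is open even if time polynomial in $K$ is allowed.

We answer both forms of the question positively.

| Access to the action sets | Best earlier bound [6] | This paper |
|---|---|---|
| List of at most $K$ actions | $\widetilde O\bigl(\sqrt{d^3T\ln K}\bigr)$ | $24\sqrt{dT\ln K}$ |
| Linear optimization oracle | $\widetilde O\bigl(d^2\sqrt T\bigr)$ | $O\bigl(d\sqrt T(\ln T)^{3/4}\bigr)$ |

To our knowledge, the first bound is new even with unlimited computation. As in [6], the losses are fixed in advance and the regret is measured in expectation. We do not address the separate question of small-loss bounds raised there.

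Our approach resembles the robust approachability of Mannor, Perchet and Stoltz [15]. They play in blocks, attach to each block the set of payoffs compatible with its signals, and steer the whole average set into the target. We do this for every possible action set at once. The signaling structure is unknown here, and we use in its place the actions actually sampled during the block. The losses of the actions that this sample covers are then estimated without bias, and the other losses are left ambiguous. A correction within each block removes the cost that playing in blocks would otherwise have.

We borrow three ideas. Sampling from a frozen distribution while playing a moving one comes from [19]. Underestimating the losses of poorly observed actions is akin to the implicit exploration of Kocák et al. [10]. Exponential weights on a convex hull were used for linear bandits by Ito et al. [9] and in [6], among others.

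**Outline.** Section 2 recalls some facts on exponential weights. Section 3 gives a robust approachability theorem for noisy interval-valued losses. Section 4 states the problem and shows that least squares produce losses of this form. Section 5 constructs and analyzes the strategy for finite action sets, and Section 6 extends it to general ones. The appendix contains the matching lower bound.

## 2. Some basic facts on exponential weights.

For a probability distribution $s$ and a bounded function $f$, we write $s(f)=\int f\,\mathrm ds$. We denote by $s[f]$ the probability distribution whose density with respect to $s$ is proportional to $e^{-f}$. This density is at most $e^{\operatorname{osc} f}$, where $\operatorname{osc}f=\sup f-\inf f$.

Throughout, $\kappa\in(0,1/5]$ is a parameter, and the *mix loss* is
$$M(s,f)=-\frac1\kappa\ln s\bigl(e^{-\kappa f}\bigr).$$
It is nondecreasing in $f$ and lies between $\inf f$ and $\sup f$.

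Hoeffding's lemma states that a random variable $Z$ with values in an interval of length $\rho$ satisfies $\mathbb E\,e^{z(Z-\mathbb EZ)}\leq e^{z^2\rho^2/8}$ for all real $z$. Applying it $L$ times and telescoping gives the usual bound on exponential weights (see [3, Chapter 2]). For $\eta>0$ and functions $c_1,\dots,c_L$ with values in $[0,1]$,
$$\sum_{n=0}^{L-1}s\bigl[\eta(c_1+\dots+c_n)\bigr](c_{n+1})\leq-\frac1\eta\ln s\bigl(e^{-\eta(c_1+\dots+c_L)}\bigr)+\frac{\eta L}8.\tag{1}$$

Finally, if the Kullback–Leibler divergence $\mathrm{KL}(u\|s)$ is finite, then
$$\mathrm{KL}\bigl(u\,\|\,s[f]\bigr)=\mathrm{KL}(u\|s)+u(f)+\ln s(e^{-f}).\tag{2}$$
The left-hand side is nonnegative, so replacing $f$ by $-f$ gives
$$u(f)\leq \mathrm{KL}(u\|s)+\ln s(e^{f}).\tag{3}$$

## 3. Robust approachability with noisy interval-valued losses.

We consider a game with stages $e=1,\dots,N$, a filtration $(\mathcal G_e)$, and a $\mathcal G_1$-measurable set $A$ of at most $K$ actions. At stage $e$ there are three $\mathcal G_e$-measurable objects: the mixed action $s_e$ of the player, a loss $f_e:A\to[0,1]$, and a noise level $\lambda_e:A\to[0,\infty]$.

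The player observes $\lambda_e$ and a $\mathcal G_{e+1}$-measurable signal $\widehat f_e:A\to\mathbb R$. We assume that whenever $\lambda_e(a)<\infty$,
$$\forall z\in\mathbb R,\qquad \mathbb E\Bigl[\exp\Bigl(z\bigl(\widehat f_e(a)-f_e(a)\bigr)\Bigr)\Bigm|\mathcal G_e\Bigr]\leq\exp\bigl(z^2\lambda_e(a)\bigr).\tag{4}$$
In particular, the error has conditional mean $0$ and conditional variance at most $2\lambda_e(a)$.

**The set-valued payoff.** An action is *covered* if $\lambda_e(a)\leq1$, and we put $w_e=\min\{1,\lambda_e\}$. The signals of the other actions are discarded. The payoff of the stage is thus the box
$$\overline m_e=\bigl\{f\in[0,1]^A:\ f(a)=f_e(a)\text{ for all covered }a\bigr\}.$$

To a loss $f$ corresponds the regret vector $r(s,f)=\bigl(M(s,f)-f(a)\bigr)_{a\in A}$. Robust approachability of the negative orthant asks that the whole Minkowski average of the sets $r(s_e,\overline m_e)$ come close to it. As in [15, Section 7.1], only the coordinatewise suprema of these sets matter, and they add up under Minkowski sums. The next theorem bounds them in expectation.

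**An associated strategy.** Let $s_1$ be uniform on $A$, and let
$$s_{e+1}=s_e[\kappa g_e],\qquad\text{where}\quad g_e=\widehat f_e\,\mathbb I_{\{\lambda_e\leq1\}}.\tag{5}$$

**Theorem 1.** *For every $\mathcal G_1$-measurable action $a\in A$, the strategy (5) ensures that*
$$\mathbb E\sum_{e=1}^N\ \sup_{f\in\overline m_e}\bigl(M(s_e,f)-f(a)\bigr)\leq\frac{\ln K}\kappa+\frac32\sum_{e=1}^N\mathbb E\,s_e(w_e).$$

*Proof.* Let $f_e^-$ and $f_e^+$ be the lowest and highest corners of $\overline m_e$. The supremum at stage $e$ is at most $M(s_e,f_e^+)-f_e^-(a)$. We have, pointwise on $A$,
$$\mathbb E[g_e\mid\mathcal G_e]=f_e^-\qquad\text{and}\qquad\mathbb E[e^{-\kappa g_e}\mid\mathcal G_e]\leq e^{-\kappa f_e^++\kappa w_e}.$$
For covered actions this follows from (4) and $\kappa^2\leq\kappa$. For the others, $g_e=f_e^-=0$ and $f_e^+=w_e=1$.

By Jensen's inequality,
$$\mathbb E\bigl[M(s_e,g_e)\bigm|\mathcal G_e\bigr]\geq M(s_e,f_e^+)-\frac1\kappa\ln s_e[\kappa f_e^+]\bigl(e^{\kappa w_e}\bigr).$$
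Now $e^{\kappa w_e}\leq1+(e^\kappa-1)w_e$ and $s_e[\kappa f_e^+]\leq e^\kappa s_e$. Since $e^\kappa(e^\kappa-1)\leq3\kappa/2$, the subtracted term is at most $\frac32s_e(w_e)$.

Finally, the mix losses telescope:
$$\sum_{e=1}^NM(s_e,g_e)=M\Bigl(s_1,\sum_{e=1}^Ng_e\Bigr)\leq\frac{\ln K}\kappa+\sum_{e=1}^Ng_e(a).$$
Taking expectations concludes the proof. ∎

## 4. Linear contextual bandits: statement of the problem; links with robust approachability.

### 4.1. Statement of the problem.

Nature fixes vectors $\theta_1,\dots,\theta_T\in\mathbb R^d$ and a distribution $\mathcal D$ over nonempty compact subsets of $\mathbb R^d$. The player knows none of them. We assume that $\langle\theta_t,a\rangle\in[0,1]$ for all $t$, for $\mathcal D$-almost all $A$, and for all $a\in A$. No bound on norms or eigenvalues is needed. Losses in $[-1,1]$ reduce to this case by rescaling and adding a constant coordinate.

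At round $t$, a set $A_t$ is drawn from $\mathcal D$ independently of the past and is shown to the player. The player picks $a_t\in A_t$ and observes only a loss $\ell_t\in[0,1]$, whose mean given everything that precedes it is $\langle\theta_t,a_t\rangle$. The regret is
$$R_T=\sup_\pi\ \mathbb E\sum_{t=1}^T\bigl\langle\theta_t,\,a_t-\pi(A_t)\bigr\rangle,$$
where $\pi$ ranges over the measurable policies such that $\pi(A)\in A$.

### 4.2. Links with robust approachability.

Let $\vartheta_1,\dots,\vartheta_n\in\mathbb R^d$ be fixed vectors with average $\overline\vartheta$. Let $(\xi_i,b_i)_{i\leq n}$ be independent pairs in $\mathbb R^d\times\{0,1\}$ such that
$$\text{the }\xi_i\text{ are identically distributed}\qquad\text{and}\qquad\mathbb E[b_i\mid\xi_i]=\langle\vartheta_i,\xi_i\rangle.\tag{6}$$
These conditions imply that $\langle\vartheta_j,\xi_i\rangle\in[0,1]$ almost surely for all $i$ and $j$. With $V^+$ denoting the pseudo-inverse of $V$, define
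$$V=\sum_{i=1}^n\xi_i\xi_i^\top,\qquad\widehat\theta=V^+\sum_{i=1}^nb_i\xi_i,\qquad\lambda(a)=\begin{cases}a^\top V^+a&\text{if }a\in\operatorname{range}V,\\ \infty&\text{otherwise.}\end{cases}\tag{7}$$

The first lemma shows that ordinary least squares provide a signal of the form (4). The $\vartheta_i$ may all differ, and the law of the $\xi_i$ may be unknown.

**Lemma 1.** *Conditionally on $V$, for every $a$ with $\lambda(a)<\infty$ and every $z\in\mathbb R$,*
$$\mathbb E\bigl[\exp\bigl(z\langle\widehat\theta-\overline\vartheta,a\rangle\bigr)\bigm|V\bigr]\leq\exp\bigl(z^2\lambda(a)\bigr).$$

*Proof.* Let $\sigma$ be a uniform random permutation of $\{1,\dots,n\}$, independent of the pairs, and put $x_i=\xi_{\sigma(i)}$. As the $\xi_i$ are i.i.d., the sequence $(x_i)$ is independent of $\sigma$. It determines $V$, and we condition on it throughout.

The numbers $\alpha_i=a^\top V^+x_i$ satisfy
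$$\sum_i\alpha_ix_i=a,\qquad\sum_i\alpha_i^2=\lambda(a),\qquad\langle\widehat\theta,a\rangle=\sum_i\alpha_ib_{\sigma(i)}.$$
Given $\sigma$ as well, the last sum has independent terms and mean
$$S(\sigma)=\sum_i\alpha_i\langle\vartheta_{\sigma(i)},x_i\rangle.$$
By Hoeffding's lemma, its fluctuation around $S(\sigma)$ contributes a factor at most $\exp(z^2\lambda(a)/8)$. Since each $\sigma(i)$ is uniform, $\mathbb E\,S(\sigma)=\langle\overline\vartheta,a\rangle$.

It remains to control $S(\sigma)$, which we do by the martingale argument of Maurey [16]. Relabel the indices so that $|\alpha_1|\geq\dots\geq|\alpha_n|$, and reveal $\sigma(1),\sigma(2),\dots$ in turn. Fix the first $i-1$ values and two possible values $j,j'$ of $\sigma(i)$. Exchanging $j$ and $j'$ is a bijection between the corresponding sets of permutations. It changes the $i$-th term of $S$ by at most $|\alpha_i|$. It also changes one term of index $k>i$, by at most $|\alpha_k|\leq|\alpha_i|$.

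Given the past, the $i$-th increment of the Doob martingale of $S$ therefore lies in an interval of length $2|\alpha_i|$. Hoeffding's lemma, applied to each increment, gives a factor at most $\exp(z^2\lambda(a)/2)$. The result follows since $1/8+1/2\leq1$. ∎

The second lemma shows that the ambiguity is small on average. It is a classical leave-one-out argument (see, e.g., Forster and Warmuth [7]).

**Lemma 2.** *If $\xi_0$ is a copy of $\xi_1$ independent of $\xi_1,\dots,\xi_n$, then*
$$\mathbb E\min\{1,\lambda(\xi_0)\}\leq\frac{2d}{n+1}.$$

*Proof.* Let $W=V+\xi_0\xi_0^\top$. The $n+1$ numbers $\xi_i^\top W^+\xi_i$ have the same law and sum to $\operatorname{rank}W\leq d$. Apply the Sherman–Morrison formula to $V+\varepsilon I$ and let $\varepsilon\to0$. With the convention $\infty/\infty=1$, we get
$$\xi_0^\top W^+\xi_0=\frac{\lambda(\xi_0)}{1+\lambda(\xi_0)}\geq\frac12\min\{1,\lambda(\xi_0)\}.$$
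Taking expectations gives the claim. ∎

## 5. Application of robust approachability to finite action sets.

### 5.1. Construction of a strategy.

The strategy plays in blocks of $L$ rounds, and each block is one stage of the game of Section 3. At the end of block $e$ it stores the quantities (7) of that block, denoted by $V_e,\widehat\theta_e,\lambda_e$. We put
$$f_e(x)=\frac1L\sum_{t=(e-1)L+1}^{eL}\langle\theta_t,x\rangle,\qquad\widehat f_e(x)=\langle\widehat\theta_e,x\rangle,\qquad w_e=\min\{1,\lambda_e\}.$$

For every action set $A$, the completed blocks determine a *base distribution* $s_e^A$ on the convex hull of $A$. In this section it is the distribution on $A$ given by (5), that is,
$$s_e^A(a)\ \propto\ \exp\Bigl(-\kappa\sum_{j<e}\langle\widehat\theta_j,a\rangle\,\mathbb I_{\{\lambda_j(a)\leq1\}}\Bigr).\tag{8}$$
It is computed only for the sets that actually occur.

---

*Parameters:* a block length $L\geq1$ and $\kappa\in(0,1/5]$. Put $\eta=\kappa/L$.

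*For all blocks* $e=1,2,\dots$ and for $n=0,\dots,L-1$, at round $t=(e-1)L+n+1$:

1. Compute $\widehat\theta$ by (7) from the $n$ pairs recorded so far in this block, with $\widehat\theta=0$ if $n=0$. Let $\widetilde f(x)$ be the projection of $\langle\widehat\theta,x\rangle$ onto $[-1,2]$.
2. Observe $A_t$. Draw independent pairs $(x,U)$ from $s_e^{A_t}\otimes\mathrm{Unif}[0,1]$ until $U\leq\exp\bigl(-\eta n(\widetilde f(x)+1)\bigr)$. Call $x_t$ the accepted point.
3. Play an action $a_t\in A_t$ with conditional mean $x_t$ (take $a_t=x_t$ if $x_t\in A_t$), and observe $\ell_t$.
4. If the *first* $U$ of this round was at most $1/2$, record $\xi_t=x_t$ and a bit $b_t$ equal to $1$ with probability $\ell_t$. Otherwise record $(\xi_t,b_t)=(0,0)$.

*At the end of the block*, compute $V_e,\widehat\theta_e,\lambda_e$ from its $L$ pairs.

---

**Figure 1.** The strategy, for given base distributions.

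Step 2 is rejection sampling, so $x_t$ has conditional law $s_e^{A_t}[\eta n\widetilde f]$. Its acceptance threshold is at least $e^{-3\kappa}>1/2$. Hence, when the first $U$ is at most $1/2$, the first proposal is accepted whatever happened earlier in the block.

Let $\mathcal F_{e-1}$ be the history before block $e$. Given the whole past, $\xi_t$ is $0$ with probability $1/2$, and is otherwise drawn from $s_e^A$ for a fresh set $A\sim\mathcal D$. Given the past and $\xi_t$, the bit $b_t$ has mean $\langle\theta_t,\xi_t\rangle$. These laws depend on the past only through $\mathcal F_{e-1}$. Conditionally on $\mathcal F_{e-1}$, the pairs of block $e$ are therefore independent and satisfy (6).

Lemmas 1 and 2 thus apply to the first $n$ pairs of the block, for each $n\leq L$. In particular, if $\lambda$ is computed from these pairs and $A\sim\mathcal D$ is independent of them and of $\mathcal F_{e-1}$, then
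$$\mathbb E\,s_e^A\bigl(\min\{1,\lambda\}\bigr)\leq\frac{4d}{n+1}.\tag{9}$$

### 5.2. The loss within a block.

Let $A_0\sim\mathcal D$ be independent of the whole game, and write $s_e=s_e^{A_0}$. The next lemma shows that a block costs little more than its mix loss. It holds for any base distributions.

**Lemma 3.** *For every complete block $e$, the strategy of Figure 1 satisfies*
$$\sum_{t=(e-1)L+1}^{eL}\mathbb E\,\langle\theta_t,a_t\rangle\leq L\,\mathbb E\,M(s_e,f_e)+21\kappa d.$$

*Proof.* Fix the round $t=(e-1)L+n+1$, and write $s=s_e^{A_t}$ and $c=\langle\theta_t,\cdot\rangle$. Let $f$ be the average of the first $n$ true loss functions of the block. We compare the distribution played, $p=s[\eta n\widetilde f]$, with its full-information counterpart $q=s[\eta nf]$. They both equal $s$ when $n=0$, so we assume $n\geq1$.

**Step 1: a second-order expansion.** Put $h=\eta n(\widetilde f-f)$. For $v\in[0,1]$, let $p_v=q[vh]$ and $\varphi(v)=p_v(c)$. The function $\eta nf+vh$ has oscillation at most $3\kappa\leq\ln2$, so $p_v\leq2s$. Differentiating, and using that $c$ takes values in $[0,1]$, we get
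$$\varphi'(0)=-q\bigl((c-q(c))\,h\bigr),\qquad\varphi''(v)=p_v\bigl((c-p_v(c))(h-p_v(h))^2\bigr)\leq2s(h^2).$$
Therefore,
$$p(c)-q(c)\leq-q\bigl((c-q(c))\,h\bigr)+s(h^2).\tag{10}$$

**Step 2: the moments of $h$.** Let $V$ and $\lambda$ be computed from the first $n$ pairs, and put $w=\min\{1,\lambda\}$. Let $\mathbb E'$ denote the expectation given $\mathcal F_{e-1}$, $A_t$ and $V$. This conditioning fixes $s$ and $q$.

For a point $x$ of the convex hull of $A_t$, put $X=\langle\widehat\theta,x\rangle-f(x)$. Since $f(x)\in[0,1]$,
$$|\widetilde f(x)-f(x)|\leq\min\{2,|X|\},\qquad|\widetilde f(x)-f(x)-X|\leq(|X|-1)_+\leq X^2/4.$$
If $\lambda(x)\leq1$, Lemma 1 gives $\mathbb E'X=0$ and $\mathbb E'X^2\leq2w(x)$. Otherwise $w(x)=1$. In both cases,
$$|\mathbb E'h(x)|\leq2\eta n\,w(x)\qquad\text{and}\qquad\mathbb E'h(x)^2\leq4\eta^2n^2\,w(x).$$

**Step 3: conclusion.** Substitute these bounds in (10). Since $q\leq2s$ and $\eta n\leq1/5$,
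$$\mathbb E'\bigl[p(c)-q(c)\bigr]\leq5\eta n\,s(w).$$
By (9), the right-hand side has expectation at most $20\eta d$.

Now $\mathbb E\,p(c)=\mathbb E\langle\theta_t,a_t\rangle$. The quantity $q(c)$ depends only on $\mathcal F_{e-1}$ and $A_t$, so its expectation is unchanged when $A_t$ is replaced by $A_0$. Summing over $n$ and applying (1) bounds the expected loss of the block by
$$L\,\mathbb E\,M(s_e,f_e)+\kappa/8+20\kappa d.$$
This proves the lemma. ∎

### 5.3. A performance guarantee for the strategy of Figure 1.

**Theorem 2.** *Assume that the action sets have at most $K\geq2$ elements. Run the strategy of Figure 1 with the base distributions (8), $\kappa=1/5$ and $L=\bigl\lceil\sqrt{dT/\ln K}\bigr\rceil$. Then, for all $\mathcal D$ and all $\theta_1,\dots,\theta_T$,*
$$R_T\leq24\sqrt{dT\ln K}.$$
*Each round takes $O\bigl(d^3+Kd^2(1+T/L)\bigr)$ operations on average.*

*Proof.* We may assume that $\ln K\leq dT$, since otherwise the bound exceeds $T$. Fix a policy $\pi$ and let $N=\lfloor T/L\rfloor$.

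Let $\mathcal G_e$ be generated by $A_0$, $\mathcal F_{e-1}$ and $V_e$. By Lemma 1, condition (4) holds on $A_0$. The true loss $f_e$ belongs to $\overline m_e$, and (9) gives $\mathbb E\,s_e(w_e)\leq4d/L$. Theorem 1 therefore yields
$$L\sum_{e=1}^N\mathbb E\bigl[M(s_e,f_e)-f_e(\pi(A_0))\bigr]\leq5L\ln K+6dN.$$
The sum $L\sum_e\mathbb Ef_e(\pi(A_0))$ is the expected loss of $\pi$ over the first $NL$ rounds. Adding Lemma 3 over the $N$ blocks, and at most $L$ for the remaining rounds, we get
$$R_T\leq L+5L\ln K+\frac{51}5\,\frac{dT}L.$$
The stated bound follows from $1+5\ln K\leq6.5\ln K$ and $\sqrt{dT/\ln K}\leq L\leq2\sqrt{dT/\ln K}$.

As for the complexity, Step 1 needs one pseudo-inverse. Formula (8) costs $O(d^2)$ per action and per stored block. Step 2 makes at most two proposals on average. ∎

The appendix shows that this rate cannot be improved even when $\mathcal D$ is known. In the range of parameters given there, knowing $\mathcal D$ changes the minimax regret by at most a constant factor.

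## 6. The case of general action sets.

When the action sets are exponentially large, (8) can no longer be computed action by action. We now make the base distributions log-linear on $P=\operatorname{conv}A$, so that they can be sampled. To do so we coarsen the set-valued payoff: a block's signal is either used on the whole of $P$ or discarded on the whole of $P$.

We need Borell's lemma [1]. Let $s$ be a log-concave probability distribution, and let $\nu$ be a seminorm, possibly taking infinite values, such that $s(\nu\leq1)\geq2/3$. Then
$$s(\nu>y)\leq2^{-(y+1)/2}\quad\text{for all }y\geq1,\qquad\text{and hence}\qquad s\bigl(e^{\nu/4}\bigr)\leq3.\tag{11}$$

### 6.1. Construction of the base distributions.

Let $T\geq2$, $B=1+18\sqrt{\ln(30T^2)}$ and $\kappa=1/(8B)$. To *test* a set $E$ under $s$, draw $\lceil200\ln(2T)\rceil$ points from $s$, and answer yes if at least four fifths of them lie in $E$.

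Let $s_1^A$ be uniform on $P$, within its affine hull. Given $s_e^A$, test under it the two sets
$$\{\lambda_e\leq1\}\qquad\text{and}\qquad\{|\widehat f_e|\leq B\}.$$
Put $\chi_e=1$ if both answers are yes and $\chi_e=0$ otherwise, and define
$$s_{e+1}^A=s_e^A\bigl[\kappa\chi_e\widehat f_e\bigr].\tag{12}$$

At each round this recursion is run from the start for $A=A_t$, with fresh randomness. We regard this randomness as part of $A_t$, and likewise for $A_0$. The enlarged $A_t$ are still i.i.d., so (9) and Lemma 3 remain valid.

### 6.2. A performance guarantee.

**Theorem 3.** *Run the strategy of Figure 1 with the base distributions (12) and $L=\bigl\lceil\sqrt T(\ln T)^{-3/4}\bigr\rceil$. There is a numerical constant $C$ such that, for all $\mathcal D$ and all $\theta_1,\dots,\theta_T$,*
$$R_T\leq C\,d\sqrt T\,(\ln T)^{3/4}.$$
*Each round uses on average $O\bigl((1+T/L)\ln T\bigr)$ draws from log-linear densities on $\operatorname{conv}A_t$, and one decomposition of a point into actions.*

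*Proof.* Below, $C$ denotes a numerical constant that may change from line to line.

**Step 1: reduction to correct tests.** Call an answer *wrong* if it is yes while $s(E)<2/3$, or no while $s(E)\geq9/10$. By Hoeffding's inequality, this has probability at most $(2T)^{-4}$, and the strategy makes at most $2T^2$ tests. Reversing all wrong answers thus changes the regret by at most $1$. We analyze this corrected strategy.

Fix a policy $\pi$, and let $N=\lfloor T/L\rfloor$ and $P=\operatorname{conv}A_0$. Let $u$ be uniform on $(1-1/T)\,\pi(A_0)+P/T$, and put
$$D_e=\mathrm{KL}(u\|s_e),\qquad r_e=M(s_e,f_e)-u(f_e)\in[-1,1].$$
Then $D_1\leq d\ln T$ and $u(f_e)\leq f_e(\pi(A_0))+1/T$. With $\mathcal G_e$ as in the proof of Theorem 2, we will show that
$$\mathbb E\bigl[\kappa r_e+D_{e+1}-D_e\bigm|\mathcal G_e\bigr]\leq C\kappa\Bigl(s_e(w_e)+\frac{1+D_e}T\Bigr).\tag{13}$$

The answer to the first test is $\mathcal G_e$-measurable. If it is no, then $D_{e+1}=D_e$ and $s_e(w_e)\geq1/10$, so (13) holds whatever the loss. In Steps 2 and 3 we assume that it is yes, condition on $\mathcal G_e$, and drop the index $e$ where possible.

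**Step 2: consequences of the first test.** The distribution $s$ has a density on $P$ and gives positive mass to the range of $V$. This range therefore contains $P$. Thus Lemma 1 applies to $X=\widehat f-f$ at every point of $P$, and (11) applies to $\nu=\sqrt\lambda$.

We first bound the probability that $\chi=0$. In that event $s(|\widehat f|>B)>1/10$. Since $s(\lambda>81)\leq1/32$ by (11), it follows that
$$s\bigl(\lambda\leq81,\ |X|>B-1\bigr)>1/15.$$
By Lemma 1 and Chernoff's bound, the left-hand side has expectation at most $2e^{-(B-1)^2/324}=1/(15T^2)$. Markov's inequality gives
$$\mathbb P(\chi=0\mid\mathcal G_e)\leq T^{-2}.\tag{14}$$

Next, we have $s\bigl(\lambda\leq3s(w)\bigr)\geq2/3$. This follows from Markov's inequality if $3s(w)<1$, and from the test otherwise. Applying (11) to $\sqrt{\lambda/(3s(w))}$ gives $s(\lambda^2)\leq C\,s(w)^2$, an inequality which is trivial when $s(w)=0$. Lemma 1 bounds the fourth moment of $X(x)$ by $C\lambda(x)^2$, so that
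$$\mathbb E\bigl[s(X^4)^{1/2}\bigm|\mathcal G_e\bigr]\leq C\,s(w).\tag{15}$$

**Step 3: proof of (13).** Let $q=s[\kappa f]$, so that $q\leq2s$. If $\chi=1$, then (2) gives
$$\kappa r_e+D_{e+1}-D_e=\kappa\,u(X)+\ln q\bigl(e^{-\kappa X}\bigr).$$
In this case (11) also applies to $|\widehat f|/B$. As $2\kappa=1/(4B)$ and $|X|\leq|\widehat f|+1$, we get $s(e^{2\kappa|X|})\leq3e^{2\kappa}\leq4$. The inequality $e^{-y}\leq1-y+y^2e^{|y|}$ and the Cauchy–Schwarz inequality then yield
$$\ln q\bigl(e^{-\kappa X}\bigr)\leq-\kappa\,q(X)+4\kappa^2s(X^4)^{1/2}.$$
With $Y=u(X)-q(X)$, we therefore have, for both values of $\chi$,
$$\kappa r_e+D_{e+1}-D_e\leq\kappa\chi Y+4\kappa^2s(X^4)^{1/2}+\kappa(1-\chi).\tag{16}$$

Since $X$ is linear, $Y=X(y)$, where $y$ is the difference between the means of $u$ and $q$. This vector is $\mathcal G_e$-measurable. By convexity, (3) and (11),
$$\sqrt{\lambda(y)}\leq u(\sqrt\lambda)+2s(\sqrt\lambda)\leq4(D_e+\ln3)+8\ln3\leq4D_e+14.$$
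By Lemma 1, $Y$ is centered and has variance at most $2\lambda(y)$. Using (14) and the Cauchy–Schwarz inequality,
$$\mathbb E[\chi Y\mid\mathcal G_e]=-\mathbb E[(1-\chi)Y\mid\mathcal G_e]\leq\frac{\sqrt2\,(4D_e+14)}T.$$
Substituting this bound, (14) and (15) in (16) proves (13).

**Step 4: conclusion.** Since $r_e\geq-1$ and $s_e(w_e)\leq1$, inequality (13) implies that $\mathbb ED_{e+1}\leq(1+C/T)\,\mathbb ED_e+C$. As $N\leq T$, it follows that $1+\mathbb ED_e\leq C(d\ln T+N)$ for all $e\leq N$.

We now sum (13), using (9), $D_{N+1}\geq0$ and $LN\leq T$:
$$L\sum_{e=1}^N\mathbb E\,r_e\leq\frac{Ld\ln T}\kappa+CdN+C(d\ln T+N).$$
Lemma 3 adds at most $21\kappa dN$. The incomplete block, the passage from $u$ to $\pi(A_0)$, and Step 1 add at most $L+2$. Altogether,
$$R_T\leq C\Bigl(Ld(\ln T)^{3/2}+\frac{dT}L\Bigr),$$
and the choice of $L$ gives the stated bound. The number of draws follows from the construction. ∎

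### 6.3. Implementation with a linear optimization oracle.

The two operations in Theorem 3 are of the same kind as those used in [6]. We count arithmetic operations at unit cost. Suppose that the actions are rational points of polynomial encoding length, as in combinatorial problems.

A linear optimization oracle for $A_t$ then yields in polynomial time the affine hull of $P=\operatorname{conv}A_t$, a separation oracle for $P$, and the decomposition of a point into at most $d+1$ actions [8, Chapter 6]. Let $\Gamma_e$ be the oscillation of the log-density of $s_e^{A_t}$ on $P$. A draw within total variation $\varepsilon$ of this distribution takes time polynomial in $d$, the encoding length, $\ln(1/\varepsilon)$ and $\ln(2+\Gamma_e)$, by [14].

It remains to bound $\Gamma_e$. Suppose that no test is wrong and that $\chi_e=1$. For $x\in P$, apply (3) and (11) to $|\widehat f_e|/(4B)$ and the uniform distribution on $(x+P)/2$. The divergence of this distribution from $s_e^{A_t}$ is at most $d+\Gamma_e$, and we get
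$$\operatorname{osc}_P\widehat f_e\leq16B(d+\Gamma_e+2).$$
Hence $\Gamma_{e+1}\leq3\Gamma_e+2d+4$, and $\ln(2+\Gamma_e)=O(T+\ln d)$. If this recursion is ever violated, some test was wrong, and the player may finish the game arbitrarily.

Taking $\varepsilon=T^{-5}$ changes the regret by $O(1)$. The bound of Theorem 3 is thus achieved with a number of operations and oracle calls that is polynomial in $d$ and $T$, whatever the number of actions.

## Appendix A. The matching lower bound.

The following bound comes from taking disjoint copies of a hypercube instance, in the spirit of [5]. The argument is standard, and we include it for completeness.

**Proposition 1.** *Let $2\leq K\leq2^{d-1}$, $k=\lfloor\log_2K\rfloor$ and $T\geq dk$. There is a distribution $\mathcal D$ over sets of at most $K$ actions such that every strategy, even one that knows $\mathcal D$, has $R_T\geq\sqrt{dkT}/28$ for some losses.*

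*Proof.* Let $m=\lfloor(d-1)/k\rfloor$, so that $d/4\leq mk\leq d-1$. Take orthonormal vectors $v_0$ and $v_{j,i}$, for $j\leq m$ and $i\leq k$. Let $\mathcal D$ be uniform over the $m$ sets
$$A^{(j)}=\Bigl\{v_0+\sum_{i=1}^k\tau_iv_{j,i}:\ \tau\in\{-1,1\}^k\Bigr\}.$$
Let $\varepsilon=\sqrt{m/T}/7$ and draw independent uniform signs $\omega_{j,i}$. Use Bernoulli losses with $\theta_t=v_0/2+\varepsilon\sum_{j,i}\omega_{j,i}v_{j,i}$ for all $t$. As $k\varepsilon\leq1/7$, all means lie in $[1/4,3/4]$.

Flipping $\omega_{j,i}$ affects only the rounds in which $A^{(j)}$ is drawn, each by a divergence of at most $22\varepsilon^2$. The divergence between the two laws of the history is thus at most $22\varepsilon^2T/m\leq1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$.

Given $A_t=A^{(j)}$, the player therefore picks $\tau_i=\omega_{j,i}$ with probability at least $1/4$, and each such choice costs $2\varepsilon$. The regret, averaged over the signs, is at least $\varepsilon kT/2=k\sqrt{mT}/14\geq\sqrt{dkT}/28$. ∎
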